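\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks,pdfusetitle]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pairs}{\mathcal P}

\title{The Berry--Esseen bound for dependency graphs without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sum $W=\sum_iX_i$ of variance one whose terms are centered,
have finite variances, and admit a dependency graph with degrees at most $D$.
Janisch (2026) showed that the Kolmogorov distance from $W$ to the standard
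normal law does not exceed
\[
 C\,(D+1)\sum_i\E\big[X_i^2\min\{1,(D+1)|X_i|\}\big],
\]
settling conjectures of Rai\v{c} and of Janisch and Leh\'ericy.
We give a short, self-contained proof. An elementary decoupling inequality
bounds the error in Stein's identity through the mean oscillation of the
derivative of the test function around $W$ itself. No induction on the
number of summands is needed, nor any estimate for the law of a partial sum.
The constant $C$ drops from $250{,}000$ to $2560$.
\end{abstract}

\section{Introduction}
For sums with a dependency graph, the way in which the Berry--Esseen bound
depends on the maximum degree $D$ was determined only recently.
Chen and Shao~\cite[Theorem~2.7]{ChenShao} bounded the Kolmogorov distance
by the Lyapunov ratio of order $2<\delta\le3$ times a factor of order
$(D+1)^{5(\delta-1)}$. Janisch and Leh\'ericy~\cite{JL} improved on this in
some ranges by Fourier methods, and Cai, Shao and
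Zhang~\cite[Theorem~3.1]{CSZ} did so for summands with four moments.

Repeating each term of an independent sum $D+1$ times suggests that the
right factor is $(D+1)^{\delta-1}$. A factor of this form was known for
$m$-dependent sequences from the work of Shergin~\cite{Shergin}. For general
graphs it was conjectured by Rai\v{c}~\cite[Conjecture~5.4]{Raic} when
$\delta=3$, and by Janisch and Leh\'ericy~\cite[Conjecture~1.4]{JL} for the
whole range.

In November 2026, Janisch~\cite[Theorem~1]{Janisch} established both
conjectures by extending Osipov's truncated-moment inequality~\cite{Osipov}
to dependency graphs. His argument rests on a deterministic inequality for
adjacent pairs, which replaces the full sum by sums with two neighborhoods
deleted. He bounds the variances of these smaller sums from below, rescales
them, and applies the theorem to them by induction. We know of no other
proof.

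Here we prove the same theorem directly. If $W=\sum_iX_i$ is the
standardized sum, $Z$ is standard normal and $q=D+1$, we obtain for the
Kolmogorov distance
\[
 \dK(W,Z)\le 2560\,q\sum_i\E\big[X_i^2\min\{1,q|X_i|\}\big].
\]
The induction disappears, and with it the variance estimate and the
rescaling. We also do without the classification of adjacent pairs, the
total variation bound for the derivative of the Stein solution, and the
moment estimate for envelopes of the summands
\cite[Lemmas~4, 5 and~7]{Janisch}. They are replaced by
Lemma~\ref{lem:decouple} below, which concerns single vertices.

\paragraph{Idea of the proof.}
Stein's method~\cite{Stein} asks for a bound on $\E[f'(W)-Wf(W)]$.
The expansion of Barbour, Karo\'nski and Ruci\'nski~\cite{BKR} controls this
quantity by oscillations of $f'$ over intervals centered at $W$. Their radii
are random and depend on $W$. We make them independent of $W$ in three moves.
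We delete the neighborhood of a vertex $i$ from the sum, exchange $X_i$ for
an independent copy, and then \emph{put the neighborhood back}. The exchange
changes no expectation. The other two moves produce errors which, summed
over $i$, are a small fraction of the quantity being estimated.

It then suffices to bound the mean oscillation of $f'$ over $[W-r,W+r]$ for
a fixed number $r$. We smooth at the scale $d=\dK(W,Z)$. By the definition
of $d$, the sum $W$ falls in an interval of length $d$ with probability at
most $3d$, and this is all the anti-concentration we need.

Two ideas in Lemma~\ref{lem:decouple} are adapted
from~\cite[Lemma~4]{Janisch}: comparing the weight of a neighborhood with
$q$ times the weights of its members, and absorbing the terms in which the
neighborhood is too heavy. The new step is the return from the deleted sum
to $W$ by way of the independent copy. Bounding $\dK(W,Z)$ in terms of itself
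is a known device; see Rinott and Rotar~\cite{RR} for bounded summands, and
the recursive approach of Rai\v{c}~\cite{Raic}, Chen and R\"ollin~\cite{CR},
and Chen, R\"ollin and Xia~\cite{CRX}. The linear smoothing and the bounds
on the Stein solution are standard, as in Bolthausen~\cite{Bolthausen}.
Mean oscillations are a classical tool in normal approximation~\cite{BR}.

\section{Main results}\label{sec:results}
Throughout, $(X_i)_{i\in V}$ is a finite family of real random variables with
\emph{dependency graph} $G$. This means that $G$ is a simple graph with
vertex set $V$, and that two subfamilies are independent if their index sets
are disjoint and joined by no edge. The set $A_i$ consists of $i$ together
with the vertices adjacent to it, and $q$ is any integer with $|A_i|\le q$
for all $i$. We write $Z$ for a standard normal variable, $\Phi$ for its
distribution function, and
$\dK(W,Z)=\sup_z|\PP(W\le z)-\Phi(z)|$.

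\begin{theorem}[Truncated-moment bound]\label{thm:main}
Assume that $\E X_i=0$ and $\E X_i^2<\infty$ for all $i$, and that
$W=\sum_iX_i$ satisfies $\Var W=1$. Then
\[
 \dK(W,Z)\le\min(1,\,2560\,\beta),\qquad\text{where}\quad
 \beta=q\sum_i\E\big[X_i^2\min(1,q|X_i|)\big].
\]
\end{theorem}

This is \cite[Theorem~1]{Janisch}, with the same $\beta$ and a smaller
constant. The conjectured moment bounds follow just as they do there.

\begin{corollary}[Moment bounds]\label{cor:moment}
Let $2<\delta\le3$, and let $(Y_i)_{i\in V}$ be a family in $L^\delta$ with
dependency graph $G$. If $S=\sum_iY_i$ has variance $\sigma^2>0$, then
\[
 \dK\Big(\frac{S-\E S}{\sigma},Z\Big)
 \le 2560\,\frac{q^{\delta-1}}{\sigma^\delta}\sum_i\E|Y_i-\E Y_i|^\delta
 \le 20{,}480\,\frac{q^{\delta-1}}{\sigma^\delta}\sum_i\E|Y_i|^\delta .
\]
\end{corollary}
\begin{proof}
Apply the theorem to $X_i=(Y_i-\E Y_i)/\sigma$, and use
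$\min(1,t)\le t^{\delta-2}$ for $t\ge0$. The second inequality holds because
$\E|Y_i-\E Y_i|^\delta\le2^\delta\E|Y_i|^\delta$.
\end{proof}

For the rest of the paper we assume the hypotheses of
Theorem~\ref{thm:main}. Let $\pairs$ be the set of ordered pairs $(i,j)$ with
$j\in A_i$, so that $\pairs$ contains the diagonal, and put
\[
 W_i=\sum_{k\notin A_i}X_k,\qquad
 W_{ij}=\sum_{k\notin A_i\cup A_j}X_k,\qquad
 R_i=\sum_{k\in A_i}|X_k|.
\]
Thus $W_{ii}=W_i$, $|W-W_i|\le R_i$ and $|W-W_{ij}|\le R_i+R_j$.
The only consequence of the dependency graph that we use is that
\begin{equation}\label{eq:indep}
 (X_i,X_j)\ \text{is independent of}\ W_{ij}
 \qquad\text{for every }(i,j)\in\pairs .
\end{equation}
In particular, Theorem~\ref{thm:main} remains true under~\eqref{eq:indep}
alone.

\section{A decoupling inequality}\label{sec:decouple}
Let $f\colon\R\to\R$ have a bounded continuous derivative. For $x\in\R$ and
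$r\ge0$ define
\[
 \omega(x,r)=\max_{u,v\in[x-r,\,x+r]}|f'(u)-f'(v)|,\qquad
 \psi(x,r)=r^2\omega(x,r).
\]
The oscillation $\omega$ is bounded and continuous, and it can only increase
when the interval is enlarged. In particular,
\begin{equation}\label{eq:max}
 st\,\omega(x,r)\le\psi\big(x,\max\{s,t,r\}\big)
 \qquad\text{for all }r,s,t\ge0 .
\end{equation}
Let $(X_i')_{i\in V}$ be an independent copy of the whole family
$(X_i)_{i\in V}$, and set
\[
 I=\sum_i\E\psi(W,2R_i),\qquad
 J=\sum_i\E\psi(W,4q|X_i|),\qquad
 K=\sum_i\E\psi(W,16q|X_i'|).
\]
These sums are finite because the $X_i$ are square-integrable. In $K$, the
radius is independent of the center.

\begin{lemma}[Decoupling]\label{lem:decouple}
We have $I\le J\le K/11$.
\end{lemma}
\begin{proof}
\emph{Averaging over a neighborhood.} By~\eqref{eq:max},
\[
 4q|X_k|\cdot2R_i\,\omega(W,2R_i)\le\psi(W,4q|X_k|)+\psi(W,2R_i).
\]
Summed over $k\in A_i$, the left side equals $2q\,\psi(W,2R_i)$. Since
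$|A_i|\le q$, we get
\[
 q\,\psi(W,2R_i)\le\sum_{k\in A_i}\psi(W,4q|X_k|).
\]
A given $k$ lies in at most $q$ of the sets $A_i$, so summing over $i$ and
taking expectations yields $I\le J$.

\emph{Deleting and restoring a neighborhood.} Let $(x,y)$ be either
$(W,W_i)$ or $(W_i,W)$. For every $r\ge0$,
\begin{equation}\label{eq:move}
 4\psi(x,r)=(2r)^2\omega(x,r)\le\psi(y,2r)+\psi(W,2R_i).
\end{equation}
Indeed, $[x-r,x+r]$ is contained in $[y-2r,y+2r]$ if $r\ge R_i$, and in
$[W-2R_i,W+2R_i]$ if $r<R_i$. Use~\eqref{eq:move} once in each direction:
\begin{align*}
 4\,\E\psi(W,4q|X_i|)&\le\E\psi(W_i,8q|X_i|)+\E\psi(W,2R_i),\\
 4\,\E\psi(W_i,8q|X_i'|)&\le\E\psi(W,16q|X_i'|)+\E\psi(W,2R_i).
\end{align*}
The two terms containing $W_i$ are equal, since $(X_i,W_i)$ and $(X_i',W_i)$
have the same law by~\eqref{eq:indep}. Add four times the first line to the
second and sum over $i$. This gives $16J\le K+5I\le K+5J$, as required.
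\end{proof}

\section{From Stein's identity to the mean oscillation}\label{sec:stein}
Keep the function $f$ of Section~\ref{sec:decouple}. Its derivative has
\emph{mean oscillation}
\[
 \Omega(r)=\E\,\omega(W,r),\qquad r\ge0 .
\]
This is a nonrandom function, determined by $f$ and the law of $W$.
Conditioning on $X_i'$ shows that
\begin{equation}\label{eq:K}
 K=256\,q^2\sum_i\E\big[X_i^2\,\Omega(16q|X_i|)\big].
\end{equation}

\begin{lemma}\label{lem:stein}
For every $f$ with a bounded continuous derivative,
\[
 \big|\E[Wf(W)-f'(W)]\big|\le 8q\sum_i\E\big[X_i^2\,\Omega(16q|X_i|)\big].
\]
\end{lemma}
\begin{proof}
Put $m_i=\int_0^1f'(W_i+u(W-W_i))\,du$, so that
$f(W)-f(W_i)=m_i\sum_{j\in A_i}X_j$. As $\E[X_if(W_i)]=0$, we have
\[
 \E[Wf(W)]=\sum_{\pairs}\E[X_iX_jm_i].
\]
For the identity function this reads $\sum_{\pairs}\E[X_iX_j]=1$, whence
$\E f'(W)=\sum_{\pairs}\E[X_i'X_j'f'(W)]$. Moreover,
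$\E[X_iX_jf'(W_{ij})]=\E[X_i'X_j'f'(W_{ij})]$ by~\eqref{eq:indep}. Therefore
\begin{align}
 \E[Wf(W)-f'(W)]={}&\sum_{\pairs}\E\big[X_iX_j\,(m_i-f'(W_{ij}))\big]\notag\\
 &+\sum_{\pairs}\E\big[X_i'X_j'\,(f'(W_{ij})-f'(W))\big].\label{eq:expand}
\end{align}
On the right, $f'$ is evaluated only within distance $R_i+R_j$ of $W$. Both
differences are thus at most $\omega(W,R_i+R_j)$ in absolute value. Since
$R_i+R_j\le\max\{2R_i,2R_j\}$, inequality~\eqref{eq:max} gives, for
$s,t\ge0$,
\[
 st\,\omega(W,R_i+R_j)\le\psi(W,s)+\psi(W,t)+\psi(W,2R_i)+\psi(W,2R_j).
\]
Take $(s,t)=(4q|X_i|,4q|X_j|)$ for the first sum in~\eqref{eq:expand} and
$(s,t)=(16q|X_i'|,16q|X_j'|)$ for the second. At most $q$ pairs of $\pairs$
share a given first coordinate, and likewise for the second coordinate.
Hence, by Lemma~\ref{lem:decouple},
\[
 \big|\E[Wf(W)-f'(W)]\big|
 \le\frac{2q(J+I)}{16q^2}+\frac{2q(K+I)}{256q^2}
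 \le\Big(\frac1{44}+\frac3{352}\Big)\frac Kq=\frac K{32q}.
\]
Now insert~\eqref{eq:K}.
\end{proof}

\section{Smoothing and conclusion}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\dK(W,Z)$. Clearly $d\le1$, and we may assume that $d>0$. For
$z\in\R$, let $h_z$ be the continuous function that equals $1$ on
$(-\infty,z]$, equals $0$ on $[z+d,\infty)$, and is linear in between.

\emph{Solving Stein's equation.} Fix $z$ and put $g=h_z-\E h_z(Z)$, so that
$|g|\le1$ and $\E g(Z)=0$. The function
\[
 f(x)=e^{x^2/2}\int_{-\infty}^xg(t)e^{-t^2/2}\,dt
     =-e^{x^2/2}\int_x^\infty g(t)e^{-t^2/2}\,dt
\]
satisfies $f'(x)=xf(x)+g(x)$ for all $x$. Use the first formula for $x\le0$
and the second for $x\ge0$ to see that
$|f(x)|\le\int_0^\infty e^{-|x|v-v^2/2}\,dv$. Dropping either term of the
exponent gives $|f(x)|\le2$ and $|xf(x)|\le1$. Consequently $|f'|\le2$ and
$\Omega\le4$. Also, $f'$ is continuous and piecewise continuously
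differentiable, and for $x\notin\{z,z+d\}$,
\[
 |f''(x)|=|f(x)+xf'(x)+h_z'(x)|\le2+2|x|+d^{-1}\ind\{z<x\le z+d\}.
\]

\emph{Bounding the mean oscillation.} The normal density is below $2/5$, so
the definition of $d$ gives $\PP(z<W+t\le z+d)\le\frac25d+2d\le3d$ for every
$t\in\R$. Since $\E|W|\le1$, for $0\le r\le1/4$ we obtain
\[
 \Omega(r)\le\E\int_{-r}^r|f''(W+t)|\,dt\le2r\big(2+2(1+r)+3\big)\le16r .
\]
For $r\ge1/4$ the same bound follows from $\Omega\le4$. Hence
$\Omega(16t)\le256\min(1,t)$ for all $t\ge0$, and Lemma~\ref{lem:stein}
yields
\begin{equation}\label{eq:smooth}
 |\E h_z(W)-\E h_z(Z)|=\big|\E[f'(W)-Wf(W)]\big|\le2048\,\beta
 \qquad\text{for every }z\in\R .
\end{equation}

\emph{Removing the smoothing.} We have
$h_{z-d}\le\ind_{(-\infty,z]}\le h_z$. The area between the indicator and
either of the other two functions is $d/2$, so $\E h_{z-d}(Z)$ and
$\E h_z(Z)$ both lie within $d/5$ of $\Phi(z)$. By~\eqref{eq:smooth},
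\[
 |\PP(W\le z)-\Phi(z)|\le2048\,\beta+d/5 .
\]
The supremum of the left side over $z$ is $d$. Therefore $d\le2560\,\beta$.
\end{proof}

\section*{Use of AI}
The argument and the text of this paper were produced by an AI model.
Unlike the proof in~\cite{Janisch}, this one has not been formalized.

\begin{thebibliography}{99}\small

\bibitem{BKR}
A.~D. Barbour, M.~Karo\'nski and A.~Ruci\'nski,
A central limit theorem for decomposable random variables with applications
to random graphs, \emph{J. Combin. Theory Ser. B} \textbf{47} (1989), 125--145.

\bibitem{BR}
R.~N. Bhattacharya and R.~Ranga Rao,
\emph{Normal Approximation and Asymptotic Expansions}, Wiley, New York, 1976.

\bibitem{Bolthausen}
E.~Bolthausen,
An estimate of the remainder in a combinatorial central limit theorem,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{66} (1984), 379--386.

\bibitem{CSZ}
Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang,
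Refined Berry--Esseen bounds under local dependence,
arXiv:2602.02217 (2026).

\bibitem{CR}
L.~H.~Y. Chen and A.~R\"ollin,
Stein couplings for normal approximation, arXiv:1003.6039 (2010).

\bibitem{CRX}
L.~H.~Y. Chen, A.~R\"ollin and A.~Xia,
Palm theory, random measures and Stein couplings,
\emph{Ann. Appl. Probab.} \textbf{31} (2021); arXiv:2004.05026.

\bibitem{ChenShao}
L.~H.~Y. Chen and Q.-M. Shao,
Normal approximation under local dependence,
\emph{Ann. Probab.} \textbf{32} (2004), 1985--2028.

\bibitem{Janisch}
M.~Janisch,
A truncated-moment Berry--Esseen bound for dependency graphs,
arXiv:2611.36519 (2026).

\bibitem{JL}
M.~Janisch and T.~Leh\'ericy,
Berry--Esseen-type estimates for random variables with a sparse dependency
graph, \emph{J. Theoret. Probab.} \textbf{37} (2024); arXiv:2212.02590.

\bibitem{Osipov}
L.~V. Osipov,
Refinement of Lindeberg's theorem,
\emph{Theory Probab. Appl.} \textbf{11} (1966), 299--302.

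\bibitem{Raic}
M.~Rai\v{c},
Normal approximation by Stein's method, in
\emph{Proceedings of the Seventh Young Statisticians Meeting},
Metodolo\v{s}ki zvezki \textbf{21}, Ljubljana, 2003, 71--97.

\bibitem{RR}
Y.~Rinott and V.~Rotar,
A multivariate CLT for local dependence with $n^{-1/2}\log n$ rate and
applications to multivariate graph related statistics,
\emph{J. Multivariate Anal.} \textbf{56} (1996), 333--350.

\bibitem{Shergin}
V.~V. Shergin,
On the convergence rate in the central limit theorem for $m$-dependent
random variables, \emph{Theory Probab. Appl.} \textbf{24} (1979), 782--796.

\bibitem{Stein}
C.~Stein,
A bound for the error in the normal approximation to the distribution of a
sum of dependent random variables, in \emph{Proc. Sixth Berkeley Symp. Math.
Statist. Probab.}, Vol.~2, 1972, 583--602.

\end{thebibliography}
\end{document}
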